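# A short proof of the classification of bi-Hermitian Gray surfaces of positive genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelonek classified the compact bi-Hermitian Gray surfaces that are ruled over a curve of positive genus. We give a short proof that needs no classification of Kähler metrics and no division into cases. The ruling is a conclusion rather than a hypothesis.

## 1. The theorem

A *bi-Hermitian Gray surface* is a connected Riemannian 4-manifold $(M,g)$ with the following properties. It is irreducible, that is, not locally a Riemannian product. It carries orthogonal complex structures $J_+,J_-$ that induce opposite orientations and commute with the Ricci endomorphism. Finally, with $\tau$ the scalar curvature,

$$\langle(\nabla_X\mathrm{Ric})X,X\rangle=\tfrac13\,d\tau(X)\,|X|^2\qquad\text{for all }X.\tag{$*$}$$

**The examples.** Let $\Sigma$ be a compact Riemann surface of genus $\gamma\ge1$, let $L\to\Sigma$ be a holomorphic line bundle of degree $-k<0$, and let $q>0$. Put

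$$n=2\sqrt{q(1+q)},\qquad \kappa=(2-2\gamma)\,n/k\le0 .$$

Let $g_\Sigma$ be the conformal metric of constant curvature and area $2\pi k/n$. Its curvature is $\kappa$, and we write $\omega_\Sigma$ for its area form. Give $L$ the Hermitian metric, unique up to scale, whose connection form $\theta$ on the unit circle bundle $P$ satisfies $d\theta=n\,\omega_\Sigma$. On $(-1,1)\times P$, with first coordinate $z$, define

$$g=\frac{dz^2}{\Theta(z)}+\Theta(z)\,\theta^2+Q(z)\,g_\Sigma,\qquad \omega_\pm=g(J_\pm\cdot,\cdot)=dz\wedge\theta\pm Q\,\omega_\Sigma. \tag{1}$$

Here, with $w=1-z^2$,

$$Q=1+qw,\qquad Q\Theta=w+\alpha\,q\,w^2+\beta\,q^2w^3, \tag{2}$$

$$\alpha=\frac{10+36q+24q^2-\kappa(5+6q)}{15+40q+24q^2},\qquad \beta=\frac{3+12q+8q^2-\kappa(3+4q)}{15+40q+24q^2}. \tag{3}$$

Since $\kappa\le0$, both $\alpha$ and $\beta$ are positive. Hence $\Theta>0$ on $(-1,1)$.

**Theorem.**

**(a)** *The structure (1)–(3) extends to a compact bi-Hermitian Gray surface $M(\Sigma,L,q)$. It has nonconstant scalar curvature and is locally of cohomogeneity one. With the complex structure $J_+$ it is the ruled surface $\mathbb P(L\oplus\mathcal O)$.*

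**(b)** *Every compact bi-Hermitian Gray surface with $b_1$ even and Euler characteristic $\chi\le0$ is isomorphic to some $M(\Sigma,L,q)$, up to a constant factor in $g$ and the sign of $J_-$.*

**(c)** *The complex structure $J_+$ determines $(\Sigma,L)$, and the homothety class of $g$ determines $q$.*

A ruled surface of genus $\gamma\ge1$ has $b_1=2\gamma$ and $\chi=4-4\gamma$, so (b) applies to it. The theorem therefore contains the whole classification in [J1]: the normal form (Theorem 1 there), the exhaustive one-parameter family (Theorem 2), and non-existence on $\mathbb{CP}^1\times\Sigma$ (Theorem 3). Section 6 gives the translation. The separate construction on $\mathbb{CP}^2$ in [J1, §4] is not bi-Hermitian and is not treated here.

### Previous work and what is new

The classification is due to Jelonek [J1], and I know of no other proof. His argument uses his earlier papers on Killing tensors and Hermitian surfaces, and the description of Calabi-type metrics in [ACG1]. It then treats several boundary value problems separately. The Kähler case is referred to the classification of compact weakly self-dual Kähler surfaces in [ACG1]. In the main case, the exclusion of asymmetric solutions of a polynomial equation [J1, (3.13)] is asserted without details.

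The later paper [J2] derives a normal form from the Derdziński–Maschler classification [DM], assuming a totally geodesic Ricci eigendistribution. The surrounding local theory is developed in [ACG2] and [GM].

The new contribution is the proof, which has three simplifications.

1. One pointwise identity replaces the theory of eigendistributions of Killing tensors (§2).
2. The condition $\chi\le0$ yields a surface on which all the relevant Killing fields vanish, so they are proportional (§3). The global normal form then follows directly (§4).
3. The function $Q$ arises as a product of two positive affine functions. This merges all cases into one linear equation, and the single identity (11) excludes every unwanted solution (§5).

Several ideas are borrowed. The two Killing fields and the device of applying a Killing tensor to one of them come from [J1]. Identity (5) is an instance of the known fact that products of twistor forms are conformal Killing tensors; compare [ACG2, Appendix B] and [GM]. The Morse–Bott argument in §4 is standard; compare [DM]. All of these are proved below.

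### Background facts

Besides textbook material, we use three facts.

**Fact 1** ([AG], [V]). *A compact Hermitian surface with $J$-invariant Ricci tensor and even $b_1$ is conformal to a Kähler surface.* This is also the starting point of [J1]. The appendix gives a short proof.

**Fact 2** (Berger; see [B, Ch. 6]). *A compact Einstein 4-manifold with $\chi\le0$ is flat.*

**Fact 3** (see [K]). *On a compact connected manifold, a Killing field $K$ is determined by $K$ and $\nabla K$ at one point. If $K\not\equiv0$, its zero set is a disjoint union of closed submanifolds of positive even codimension, with tangent spaces $\ker\nabla K$. The zero set has the same Euler characteristic as the manifold.*

In particular, on a closed surface with $\chi\le0$, a Killing field with a zero vanishes identically.

## 2. The Gray condition

Suppose that $J_\pm$ are oppositely oriented and commute with Ric. Suppose also that $(f_\pm^{-2}g,J_\pm)$ are Kähler for some positive functions $f_\pm$. Under the hypotheses of (b), such functions exist by Fact 1. Put

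$$Q=f_+f_-,\qquad K_\pm=J_\pm\nabla f_\pm,\qquad R=-J_+J_- .$$

Oppositely oriented orthogonal complex structures commute. So $R$ is a symmetric involution, with eigenbundles $V$, where $J_-=J_+$ and $R=1$, and $H$, where $J_-=-J_+$ and $R=-1$. Both have rank two. The Ricci endomorphism is a scalar $\lambda$ on $V$ and a scalar $\mu$ on $H$. Define a function $c$ by $\lambda-\mu=cQ$, so that

$$\mathrm{Ric}=\tfrac14\tau+\tfrac12\,cQR .$$

**The fields $K_\pm$ are Killing.** Drop the subscript and let $\hat g=f^{-2}g$. The Ricci tensors of $g$ and $\hat g$ differ by $2f\,\hat\nabla d(1/f)$ plus a multiple of $g$. Both are $J$-invariant, hence so is this Hessian. Thus $J\hat\nabla(1/f)=-K$ is Killing for the Kähler metric $\hat g$. It preserves $f$, so it is Killing for $g$.

By the conformal change formula for the connection, $\hat\nabla J=0$ reads

$$f(\nabla_XJ)Y=\langle X,Y\rangle K-\langle K,Y\rangle X-\langle JX,Y\rangle JK+\langle JK,Y\rangle JX. \tag{4}$$

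**Lemma 1.** *Condition $(*)$ holds if and only if $c$ is constant and $d\tau=6c\,dQ\circ R$.*

*Proof.* Setting $Y=X$ in (4) gives $(\nabla_X(fJ))X=|X|^2K-\langle K,X\rangle X$. Since $\langle QRX,X\rangle=\langle f_+J_+X,f_-J_-X\rangle$, the product rule gives

$$\langle(\nabla_X(QR))X,X\rangle=\big(f_-\langle K_+,J_-X\rangle+f_+\langle K_-,J_+X\rangle\big)|X|^2=dQ(RX)\,|X|^2. \tag{5}$$

Hence $(*)$ is equivalent to

$$6Q\,dc(X)\,\langle RX,X\rangle=\big(d\tau(X)-6c\,dQ(RX)\big)|X|^2 .$$

The vectors with $\langle RX,X\rangle=0$ span each tangent space. So this identity forces the linear form on the right to vanish, and then $dc=0$. The converse is clear. ∎

## 3. One Killing field

In §§3–5 we assume the hypotheses of (b).

**Lemma 2.** *After changing the sign of $J_-$ if necessary, there is a Killing field $K\not\equiv0$ such that:*

1. *$K$ vanishes on a closed surface $N$ with $\chi(N)\le0$;*
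2. *$K_+$ and $K_-$ are constant multiples of $K$, not both zero;*
3. *$K$ is a section of $V$, and $A=\nabla K$ preserves $V$ and $H$.*

*Proof.* We have $c\ne0$, since otherwise $g$ is Einstein and hence flat by Fact 2. The fields $K_\pm$ are not both zero, since otherwise $R$ is parallel by (4) and $g$ is reducible. Let $K=J\nabla f$ be a nonzero one, and let $\tilde K=\tilde J\nabla\tilde f$ be the other.

The flow of $K$ preserves Ric. It therefore preserves $\tau$, $Q$ and the oriented bundles $V,H$, hence also $J_\pm$. It preserves $f$, and so it preserves $\tilde f=Q/f$.

The field $K$ vanishes at a maximum of $f$. Since $\chi(M)\le0$, Fact 3 shows that some component $N$ of its zero set is a surface with $\chi(N)\le0$.

*Every Killing field vanishing on $N$ is a constant multiple of $K$.* Indeed, its covariant derivative at $m\in N$ is skew and annihilates $T_mN$, and such endomorphisms form a line. We apply this observation twice.

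First, the fields $\nabla\tilde f$ and $\tilde K$ are invariant under the flow of $K$, so they are tangent to $N$. Thus $\tilde K|_N$ is a Killing field of $N$, and it vanishes where $\tilde f|_N$ is maximal. Since $\chi(N)\le0$, it vanishes on all of $N$. This proves 2.

Now (4) gives $\nabla_KJ_\pm=0$, so $\nabla_KR=0$. Since $0=\mathcal L_KR=\nabla_KR-[A,R]$, the endomorphism $A$ preserves $V$ and $H$.

Second, put $S=\mathrm{Ric}-\frac13\tau=\frac12cQR-\frac1{12}\tau$. Then $\nabla_KS=0$, and $SA=AS$ is skew. Condition $(*)$ says $\langle(\nabla_XS)X,X\rangle=0$. Polarizing it, we obtain

$$\langle\nabla_X(SK),X\rangle=-\tfrac12\langle(\nabla_KS)X,X\rangle+\langle SAX,X\rangle=0 .$$

So $SK$ is a Killing field vanishing on $N$, hence a multiple of $K$. As $cQ\neq0$, we get $RK=\pm K$. The sign is constant on $U=\{K\ne0\}$, which is connected by Fact 3. Replacing $J_-$ by $-J_-$ if necessary, we have $RK=K$. ∎

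## 4. The normal form

Write $J$ for the common restriction of $J_\pm$ to $V$. By Lemma 2, the gradients $\nabla f_\pm$ are constant multiples of $JK$, not both zero. So there is a function $z$ with $K=J\nabla z$, and **$f_+$ and $f_-$ are affine functions of $z$, not both constant**. With primes denoting $d/dz$, we have $K_\pm=f_\pm'K$. Moreover, $Q$ is a nonconstant polynomial of degree at most two, and

$$n:=f_+f_-'-f_+'f_-\quad\text{is a constant with}\quad n^2=Q'^2-2QQ''. \tag{6}$$

Changing the signs of $K$ and $z$ if necessary, we take $n\ge0$.

Put $\Theta=|K|^2=|\nabla z|^2$ and write $A|_V=\sigma J$. Then $\nabla\Theta=-2AK$, so

$$d\Theta=2\sigma\,dz .$$

**The critical set of $z$.** At a zero of $K$, the image of $A$ lies in $V$, because $K$ is a section of $V$. Hence $A|_H=0$ and $\sigma\ne0$ there, and the Hessian of $z$ is $\sigma$ times the projection onto $V$. Each critical component is therefore a surface along which $z$ has a nondegenerate local maximum or minimum.

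The basins of attraction of the local maxima under the gradient flow are open and partition the connected set $U$. So there is exactly one maximum component, and likewise one minimum component. One of the two is $N$.

An isometry is determined by its differential at a fixed point. So the flow of $K$ has least period $2\pi/|\sigma(m)|$ for every zero $m$. Scale $K$ so that this period is $2\pi$. Then $\sigma=1$ at the minimum and $\sigma=-1$ at the maximum. Keeping $K$ fixed, rescale $g$ and translate $z$ so that $z(M)=[-1,1]$. Finally, scale $f_+$ so that $Q(1)+Q(-1)=2$.

The flow of $\partial_z=\nabla z/\Theta$ identifies $U$ equivariantly with $(-1,1)\times P$, where $P$ is a level set. Since $P$ is connected, $\Theta$ is a function of $z$. It is $C^1$ on $[-1,1]$, with

$$\Theta(\pm1)=0,\qquad\Theta'(\pm1)=\mp2. \tag{7}$$

As $|\nabla z|$ depends only on $z$, the level sets are the distance tubes about either critical surface. Thus $P$ is a principal circle bundle over $\Sigma:=N$, namely its unit normal bundle.

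**The metric.** Let $X\in H$. Differentiate $\nabla z=-J_\pm K$ using (4):

$$\nabla_X\nabla z=\Theta\,\frac{f_\pm'}{f_\pm}\,X\mp J_+AX .$$

Adding and subtracting these two equations gives

$$2\nabla_X\nabla z=\frac{\Theta Q'}{Q}\,X,\qquad 2AX=\frac{n\Theta}{Q}\,J_+X. \tag{8}$$

Let $\theta=\langle K,\cdot\rangle/\Theta$, and let $g_H,\omega_H$ be the $H$-components of $g,\omega_+$. The second equation of (8) gives

$$d(\Theta\theta)=2\langle A\cdot,\cdot\rangle=2\sigma\,dz\wedge\theta+\frac{n\Theta}Q\,\omega_H,$$

so $d\theta=n\,\omega_H/Q$. In particular $\mathcal L_{\partial_z}\theta=0$, so $\theta$ is the pullback of a connection form on $P$.

The first equation of (8) says that $g_H/Q$ is invariant under $\partial_z$. It is also invariant under $K$, so it is the pullback of a metric $g_\Sigma$ on $\Sigma$. Orient $\Sigma$ by $J_+$. Then $(g,J_\pm)$ has the form (1) on $U$, with $d\theta=n\,\omega_\Sigma$. It remains to determine $g_\Sigma$, $Q$ and $\Theta$.

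## 5. The differential equation

Write (1) as $dt^2+\varphi^2\theta^2+h^2g_\Sigma$, where $\varphi^2=\Theta$, $h^2=Q$ and $d/dt=\varphi\,d/dz$. Let $\kappa$ be the Gauss curvature of $g_\Sigma$. By the Gauss–Codazzi and O'Neill formulas [B, Ch. 9], Ric is diagonal. Its eigenvalues on $\partial_t$, $K$ and $H$ are, respectively,

$$-\frac{\ddot\varphi}{\varphi}-\frac{2\ddot h}{h},\qquad
-\frac{\ddot\varphi}{\varphi}-\frac{2\dot\varphi\dot h}{\varphi h}+\frac{n^2\varphi^2}{2h^4},\qquad
\frac{\kappa-\dot h^2}{h^2}-\frac{\ddot h}{h}-\frac{\dot\varphi\dot h}{\varphi h}-\frac{n^2\varphi^2}{2h^4}.$$

Using (6), we have

$$\frac{\ddot\varphi}{\varphi}=\frac{\Theta''}2,\qquad \frac{\dot\varphi\dot h}{\varphi h}=\frac{\Theta'Q'}{4Q},\qquad \frac{\ddot h}{h}=\frac{\Theta'Q'}{4Q}-\frac{n^2\Theta}{4Q^2}.$$

So the first two eigenvalues agree for every $\Theta$. With $F=Q\Theta$ we find

$$\mu=\frac\kappa Q-\frac{Q'F'-Q''F}{2Q^2},\qquad \lambda+\mu=\frac{2\kappa-F''}{2Q}.$$

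Since $\nabla Q\in V$, Lemma 1 says that $(*)$ is equivalent to $\lambda-\mu=cQ$ and $\tau=4a+6cQ$ for constants $a,c$. Equivalently, $\mu=a+cQ$ and $\lambda+\mu=2a+3cQ$, that is,

$$Q'F'-Q''F=2Q(\kappa-aQ-cQ^2), \tag{9}$$

$$F''=2\kappa-4aQ-6cQ^2. \tag{10}$$

Equation (9) forces $\kappa$ to be constant, and its derivative is $Q'$ times (10). So **$(*)$ is equivalent to (9) alone**. By Gauss–Bonnet, $\kappa\le0$. The boundary conditions (7) become

$$F(\pm1)=0,\qquad F'(\pm1)=\mp2Q(\pm1).$$

**The polynomial $Q$ is even.** Write $Q=1+pz+qw$, with $w=1-z^2$, and put $u=1+2q$. From (6) and the positivity of $f_\pm$,

$$u^2-n^2=1-p^2,\qquad 2u=f_+(1)f_-(-1)+f_+(-1)f_-(1)>0 .$$

Suppose $p\ne0$. At $z=\pm1$, equation (9) reads

$$\kappa-2q\pm p=a(1\pm p)+c(1\pm p)^2.$$

Hence $a=1-2c$ and $\kappa=u-c(1-p^2)$.

Next multiply (10) by $z$ and integrate over $[-1,1]$. The left side gives $F'(1)+F'(-1)=-4p$. The right side gives $-4p\,(\frac23a+2c+\frac45cq)$. Substituting $a=1-2c$, we get $c=5/(4+6u)$. Therefore

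$$\kappa=u-\frac{5(u^2-n^2)}{4+6u}=\frac{4u+u^2+5n^2}{4+6u}>0, \tag{11}$$

a contradiction.

So $p=0$ and $u=\sqrt{1+n^2}\geq 1$. As $Q$ is nonconstant, $q>0$ and $n=2\sqrt{q(1+q)}>0$. The connection $\theta$ makes the line bundle $L$ associated with $P$ holomorphic. Its degree is $-k$, where $2\pi k=n\operatorname{Area}(\Sigma)>0$. Gauss–Bonnet gives $\kappa=(2-2\gamma)n/k$.

**The polynomial $F$.** By (10) and $F(1)=F(-1)$, the function $F$ is an even polynomial of degree at most six. The boundary conditions then say exactly that

$$F=w+\alpha qw^2+\beta q^2w^3$$

for some constants $\alpha,\beta$. The left side of (9) equals $2qG$, where

$$G=2(1-w)\frac{dF}{dw}+F=2+(4\alpha q-1)w+(6\beta q^2-3\alpha q)w^2-5\beta q^2w^3 .$$

Expand this cubic in powers of $Q=1+qw$. Equation (9) holds for some $a,c$ if and only if $G=0$ and $dG/dw=\kappa$ at $w=-1/q$, and in that case $c=5\beta$. These two conditions are

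$$(3+4q)\alpha-(5+6q)\beta=1+2q,\qquad (6+4q)\alpha-(15+12q)\beta=1+\kappa .$$

Their unique solution is (3). Thus $(U,g,J_\pm)$ is given by (1)–(3).

## 6. End of the proof

**Proof of (a).** Let $M=P\times_{S^1}S^2$, with $z$ the height function on the unit sphere. The metric $g_0=dz^2/w+w\theta^2+g_\Sigma$, whose fibres are round, is smooth on $M$. So are the forms $w\theta$ and $dz\wedge\theta$.

By (2), $\Theta=w+w^2r(z)$ with $r$ smooth and $1+wr>0$ on $[-1,1]$. Hence

$$g=g_0-\frac{r}{1+wr}\,dz^2+r\,(w\theta)^2+(Q-1)g_\Sigma$$

is smooth on $M$ and equals $g_0$ at the points where $z=\pm1$. So $g$, $\omega_\pm$ and $J_\pm$ extend to $M$.

Let $\zeta$ be a holomorphic coordinate on $\Sigma$. The $(1,0)$-forms of $J_\pm$ are spanned by $dz/\Theta+i\theta$ together with $d\zeta$ or $d\bar\zeta$, respectively. Since $d\theta$ is a multiple of $d\zeta\wedge d\bar\zeta$, both structures are integrable. The map

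$$(z,v)\mapsto \exp\Big(\int_0^z \frac{ds}{\Theta(s)}\Big)\,v\in L$$

is $J_+$-holomorphic. It extends to a homeomorphism, hence a biholomorphism, $M\to\mathbb P(L\oplus\mathcal O)$.

The positive functions $f_\pm=\sqrt{1+q}\mp\sqrt q\,z$ have product $Q$ and satisfy (6). Hence

$$d(f_\pm^{-2}\omega_\pm)=f_\pm^{-2}\,dz\wedge(n\,\omega_\Sigma-d\theta)=0 .$$

The curvature formulas of §5 show that Ric commutes with $J_\pm$. So Lemma 1 applies, and $(*)$ holds because $F$ solves (9).

As $c=5\beta>0$, the scalar curvature $\tau=4a+6cQ$ is nonconstant on every open set. This implies irreducibility. Indeed, on a product the left side of $(*)$ has no mixed terms in $X=X_1+X_2$, which forces $d\tau=0$.

Orientation-preserving local isometries of $\Sigma$ lift locally to $P$ preserving $\theta$. Together with the circle action, they act locally transitively on the levels of $z$. Since $\tau$ is nonconstant, the local cohomogeneity is exactly one.

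**Proof of (b).** By §§3–5, both $M$ and $M(\Sigma,L,q)$ are the metric completion of $(-1,1)\times P$ with the metric (1)–(3). The resulting isometry is smooth by the Myers–Steenrod theorem, and it preserves $J_\pm$ by continuity.

**Proof of (c).** The zero section of $L$ is the only irreducible curve of negative self-intersection in $\mathbb P(L\oplus\mathcal O)$, and its normal bundle is $L$. The norm of the trace-free Ricci tensor is $cQ$, and the ratio of its maximum to its minimum is $1+q$. ∎

**Translation to [J1].** In the form $dt^2+\varphi^2\theta^2+h^2g_\Sigma$, condition (7) gives $\varphi=0$, $\dot\varphi=\pm1$, $h\neq0$ and $\dot h=0$ at the two ends. A constant factor can be moved from $g_\Sigma$ to $h^2$ to make the base curvature $-4$ or $0$. The Ricci tensor of $(P,\theta^2+g_\Sigma)$ is a constant combination of the metric and $\theta^2$. Since $\theta$ is dual to a Killing field, this tensor is cyclic-parallel, so $P$ is an $\mathcal A$-manifold. This gives Theorem 1 of [J1].

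Theorem 2 follows from (a)–(c), with the parameter $x=\sqrt{q/(1+q)}\in(0,1)$. Theorem 3 follows from (b), because $\mathbb{CP}^1\times\Sigma$ has no curve of negative self-intersection.

**Remark.** Jelonek also notes that $M$ is ruled whenever $b_1$ is even and $\tau$ is nonconstant, whatever the sign of $\chi$. In that case Lemma 1 gives $c\ne0$. The first two paragraphs of the proof of Lemma 2 then give a nonzero field $K=J\nabla f$, which has zeros and is holomorphic for both $J_\pm$. A compact Kähler surface with such a field is birationally ruled [CHK]. Applying this to both structures gives $b^+=b^-=1$, and a birationally ruled surface with $b_2=2$ is a $\mathbb{CP}^1$-bundle.

## Appendix. Proof of Fact 1

This is the Goldberg–Sachs argument of [AG] followed by Vaisman's argument [V]. It is included only for completeness.

Define $\eta$ by $d\omega=2\eta\wedge\omega$, and put $\Phi=d\eta$. On a Hermitian surface, the torsion-free Weyl connection

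$$D_XY=\nabla_XY-\eta(X)Y-\eta(Y)X+\langle X,Y\rangle\eta^\sharp$$

satisfies $DJ=0$ and $Dg=2\eta\otimes g$.

Let $X,Y,Z,W$ lie in $E=T^{1,0}M$. The first Bianchi identity puts $R^D_{X,Y}\bar W$ in $E\cap\bar E=0$. Since $R^D_{X,Y}\cdot g=2\Phi(X,Y)g$, it follows that

$$R^D_{X,Y}Z=-2\Phi(X,Y)Z .$$

In particular $\mathrm{Ric}^D(Z,Z)=0$. Comparing the Ricci tensors of $\nabla$ and $D$ gives

$$0=\mathrm{Ric}(Z,Z)=-2(D_Z\eta)(Z)+2\eta(Z)^2.$$

So $D\eta=\eta\otimes\eta+\frac12\Phi$ on $E$. Differentiate this and apply the Ricci identity, using that 3-forms vanish on the rank-two bundle $E$:

$$2\Phi(X,Y)\eta(Z)=\tfrac32\Phi(X,Y)\eta(Z)-\tfrac12(D_Z\Phi)(X,Y).$$

Thus $D\Phi=-\eta\otimes\Phi$ on $E$. The Ricci identity for $\Phi$ now reads $4\Phi(X,Y)\Phi=-\Phi(X,Y)\Phi$ on $E$, so $\Phi$ has type $(1,1)$. Also $\Phi\wedge\omega=\frac12d^2\omega=0$. Hence $\Phi$ is anti-self-dual and exact, and it vanishes by Stokes' theorem.

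Since $b_1$ is even, we can write $\eta=\eta_0+d\log f$, where $\eta_0$ is the real part of a closed holomorphic 1-form [BHPV, IV.2]. Then $\hat\omega=f^{-2}\omega$ satisfies $d\hat\omega=2\eta_0\wedge\hat\omega$, and $\eta_0\circ J$ is closed. Therefore

$$0=\int_M d\big((\eta_0\circ J)\wedge\hat\omega\big)=-2\int_M(\eta_0\circ J)\wedge\eta_0\wedge\hat\omega .$$

The last integral is, up to sign, the squared $L^2$-norm of $\eta_0$ for $f^{-2}g$. So $\eta_0=0$, and $f^{-2}g$ is Kähler. ∎
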